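\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}

\title[Rational curves with one double point]
      {Rational plane curves with one double point,\\ in characteristics 2 and 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proof of Koll\'ar's theorem that, over $\FF_2$, a rational
plane curve of degree $2^n$ or $2^n+2$ can be smooth away from one double
point. The argument also gives degree $2^n+1$. We then prove, without Hodge
theory, that the degree is at most 6 in characteristic 0.
\end{abstract}

\maketitle

This note gives a short proof of a theorem of Koll\'ar \cite{Kol}: for
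$d=2^n$ and $d=2^n+2$, there is a rational plane curve of degree $d$ over
$\FF_2$ that is smooth except for one cusp of multiplicity 2; see
Theorem~\ref{main.thm}. The same reasoning produces such curves for $d=2^n+1$,
a case not considered in \cite{Kol}; see Example~\ref{odd.exmp}.

In characteristic 0 the degree cannot exceed 6; see Theorem~\ref{zero.thm}.
This is the source of the non-liftable examples of \cite{Kol}; see
Remark~\ref{lift.rem}.

The existence proof in \cite{Kol} is already brief. It checks that a
parametrization is an immersion, uses pure inseparability to conclude that it
is an embedding, eliminates the parameter, and examines the resulting equation
at infinity, in a different chart for each of the two series. We keep the
curves, but express the parameter as a polynomial in the coordinates. Both
series are then settled at once by comparing the degrees of two polynomials.
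No derivative, embedding criterion or equation is needed.

Embeddings $\Aff^1\to\Aff^2$ of this kind go back to Segre and Nagata
\cite{Seg, Nag}; see also \cite{Gan}. Thus part (1) of Lemma~\ref{curve.lem}
is classical, and its proof should be viewed as folklore.

For characteristic 0, \cite{Kol} quotes a bound of \cite{GZN} for curves of
even degree, and indicates a proof through the vanishing cycles and the Hodge
structure of a double plane. We give instead a complete algebraic argument,
which treats odd and even degrees alike. The idea that large singularities
force a linear vector field is due to du~Plessis and Wall \cite{dPW1, dPW2},
and the use of Chern classes for this purpose follows Ellia \cite{Ell}.
Theorem~\ref{zero.thm} can be deduced from their results, but we prove what we
need directly.

Rational curves are geometrically integral, and singular points are counted
over the algebraic closure. A {\it cusp} is a singular point with one branch.
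A cusp of multiplicity 2 with delta invariant $\delta$ is said to have
{\it type} $A_{2\delta}$.

\begin{exmp}\label{curve.exmp}
Let $q$ be a power of a prime $p$, and let $g\in\FF_p[u]$. Following
\cite[Exmp.1]{Kol}, set
$$
x:=t^q,\qquad y:=t+g(t^p),
$$
and write $C_{q,g}\subset\PP^2$ for the projective curve parametrized by
$t\mapsto(x{:}y{:}1)$.
\end{exmp}

\begin{lem}\label{curve.lem}
With the notation of Example~\ref{curve.exmp}, we have the following.
\begin{enumerate}
\item $\FF_p[x,y]=\FF_p[t]$. That is, $t\mapsto(x,y)$ is an isomorphism of
$\Aff^1$ onto $C_{q,g}\cap\Aff^2$.
\item $C_{q,g}$ has only one point $P$ at infinity, and only one branch
at $P$.
\item If the polynomials $x,y$ have degrees $d>d'$, in either order, then
$C_{q,g}$ has degree $d$, and multiplicity $d-d'$ at $P$.
\end{enumerate}
\end{lem}

Proof. For every power $j$ of $p$ we have
$$
t^j=y^j-g(t^{pj}).
\eqno{(\ref{curve.lem}.4)}
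$$
So $\FF_p[x,y]$, which contains $t^q$, also contains $t^{q/p},\dots,t^p,t$.
This is (1). Hence $\PP^1\to C_{q,g}$ is the normalization. Only $t=\infty$ is
sent to infinity, which gives (2).

For (3), write $\{x,y\}=\{a,b\}$ with $\deg a=d$. The affine coordinates $b/a$
and $1/a$ vanish at $t=\infty$ to orders $d-d'$ and $d$. The smaller order is
the multiplicity at $P$. The order of $1/a$ is the intersection number with
the line at infinity, which is the degree. \qed

\begin{thm}[Koll\'ar]\label{main.thm}
Let $d\geq4$ be of the form $2^n$ or $2^n+2$. Then there is a rational curve
$C_d\subset\PP^2$ of degree $d$ over $\FF_2$ with exactly one singular point.
This point is a cusp of multiplicity $2$ and of type $A_m$, where
$m=(d-1)(d-2)$.
\end{thm}

Proof. Take $q=2^n$, with $y=t+t^{q-2}$ if $d=q$ and $y=t+t^{q+2}$ if $d=q+2$.
In both cases the degrees of $x,y$ are $d$ and $d-2$ in some order, so
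Lemma~\ref{curve.lem} gives everything but the type. By the genus formula, the
delta invariant of the cusp is $\binom{d-1}{2}$. \qed

\begin{exmp}[Odd degrees]\label{odd.exmp}
Let $q=2^n\geq2$, and let $C_{q+1}$ be the curve over $\FF_2$ parametrized by
$$
t\mapsto\bigl(1:t^2+t^{q+1}:t^q\bigr).
$$
In the chart $z=1$ this reads $x=t^{-q}$, $y=t+xt^2$. Thus
$t^j=y^j+x^jt^{2j}$ for every power $j$ of 2. Descending from $t^q=x^{-1}$, we
see that $\FF_2[x^{\pm1},y]$ contains $t$, hence also $t^{-1}=xt^{q-1}$. So
$\PP^1\setminus\{0,\infty\}$ is embedded as a closed curve in $(xz\neq0)$.

The point $t=\infty$ goes to $(0{:}1{:}0)$, where the affine coordinates have
orders $q+1$ and $1$. The point $t=0$ goes to $(1{:}0{:}0)$, where they have
orders $2$ and $q$. The first is a smooth point and the second is a cusp of
multiplicity 2. Intersecting with $(x=0)$ shows that the degree is $q+1$.
Therefore Theorem~\ref{main.thm} holds for $d=2^n+1$ as well.
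\end{exmp}

\begin{rem}[Equations and normal forms]\label{eq.rem}
The further details given in \cite[Exmp.3]{Kol} are easy to recover. The
curves of Theorem~\ref{main.thm} satisfy $y^q=x^{q\pm2}+x$. This relation has
degree $d$, so it is their equation.

By \cite{GK}, over $\bar\FF_2$ a cusp of type $A_m$ is formally isomorphic to
$z^2+zx^r+x^{m+1}=0$ with $\frac12m<r<m$, or to $z^2+x^{m+1}=0$. The order of
the Jacobian ideal along the branch is $2r$ in the first case and $2m$ in the
second. For $d=q+2$, the equation in the chart $y=1$ is
$z^2+x^{q+2}+xz^{q+1}=0$, and $x,z$ have orders $2$ and $q+2$. The Jacobian
ideal $(z^{q+1},xz^q)$ has order $q^2+2q+2<2m$, hence
$r=\frac12m+\frac12q+1$.
\end{rem}

We now turn to characteristic 0. There every double point of a reduced plane
curve has type $A_m$ for some $m$. That is, it is formally $v^2=u^{m+1}$, and
its delta invariant is $\lceil m/2\rceil$. A {\it linear vector field} is a
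derivation $\ell_1\partial_x+\ell_2\partial_y+\ell_3\partial_z$, where the
$\ell_i$ are linear forms in $x,y,z$.

\begin{lem}\label{field.lem}
Let $B=(F=0)\subset\CC\PP^2$ be a reduced curve of degree $d\geq7$ with a
point of type $A_m$, where $m\geq(d-1)(d-2)-1$. Then $DF=0$ for some linear
vector field $D\neq0$.
\end{lem}

Proof. Set $e:=d-1$. The partials of $F$ define a finite scheme $Z$, which is
$(v=u^m=0)$ at the given point. So its length is $\tau\geq e^2-e-1$. Define
$E$ by the exact sequence
$$
0\to E\to\OO^3\xrightarrow{(F_x,F_y,F_z)}\OO(e)\to\OO_Z\to0.
\eqno{(\ref{field.lem}.1)}
$$
We need a nonzero section of $E(1)$. Being a second syzygy on a smooth
surface, $E$ is locally free. It has rank 2, $c_1(E)=-e$ and
$c_2(E)=e^2-\tau\leq e+1$.

Since $E^*\cong E(e)$, the group $H^2\bigl(E(e-2)\bigr)$ is dual to
$H^0\bigl(E(-1)\bigr)=0$. Moreover
$$
\chi\bigl(E(e-2)\bigr)=3\tbinom{e}{2}-\tbinom{2e}{2}+\tau
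=\tau-\tbinom{e+1}{2}>0.
$$
So the least $r$ with $H^0\bigl(E(r)\bigr)\neq0$ satisfies $r\leq e-2$. By
minimality, a nonzero section of $E(r)$ does not vanish along any curve, hence
$$
0\leq c_2\bigl(E(r)\bigr)=c_2(E)-r(e-r)\leq e+1-r(e-r).
$$
If $2\leq r\leq e-2$, then $r(e-r)\geq2e-4>e+1$, because $e\geq6$. Thus
$r\leq1$. \qed

\begin{lem}\label{nofield.lem}
Let $B=(F=0)\subset\CC\PP^2$ be an integral curve of degree $d\geq5$, all of
whose points have multiplicity $\leq2$. If $D$ is a linear vector field and
$DF=0$, then $D=0$.
\end{lem}

Proof. The Jordan decomposition $D=D_s+D_n$ of the $3\times3$ matrix of $D$
induces the Jordan decomposition of its action on forms of degree $d$. So
$D_sF=D_nF=0$.

Choose coordinates such that
$D_s=\alpha x\partial_x+\beta y\partial_y+\gamma z\partial_z$. Then
$\alpha i+\beta j+\gamma k=0$ for every monomial $x^iy^jz^k$ of $F$. The
multiplicities at the coordinate vertices are $\leq2$, so $F$ contains
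monomials divisible by $x^{d-2}$, by $y^{d-2}$ and by $z^{d-2}$. Since
$d-2>2$, their exponents form a strictly diagonally dominant matrix. Such a
matrix is invertible, so $D_s=0$.

Suppose that the matrix $N$ of $D_n$ is nonzero, and pick $[w]\in B$ with
$Nw\neq0$. As $N$ is nilpotent, $w$ and $Nw$ are linearly independent. The
form $F$ vanishes along the integral curve
$s\mapsto w+sNw+\frac12s^2N^2w$. So $B$ contains a line or a conic, which is
impossible. \qed

\begin{thm}\label{zero.thm}
In characteristic $0$, a rational plane curve whose only singularity is a
double point has degree $d\leq6$.
\end{thm}

Proof. The curve is defined over a finitely generated field, so we may work
over $\CC$. The double point has type $A_m$, and
$\lceil m/2\rceil=\binom{d-1}{2}$ by the genus formula. If $d\geq7$, then
Lemma~\ref{field.lem} gives a vector field that is excluded by
Lemma~\ref{nofield.lem}. \qed

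\begin{rem}
The value 6 is attained by a sextic of Yoshihara \cite{Yos}; see
\cite[Rem.6]{Kol}. For large $d$, the bound of \cite{GZN}, roughly
$m\leq\frac34d^2$, says more than Theorem~\ref{zero.thm} requires, and we do
not reprove it.

Lemma~\ref{nofield.lem} fails in characteristic 2. The equations in
Remark~\ref{eq.rem} involve $y$ only through $y^q$, so they are killed by
$y\partial_y$.
\end{rem}

\begin{rem}[Lifting]\label{lift.rem}
Let $C_d$ be as in Theorem~\ref{main.thm} or Example~\ref{odd.exmp}, with
$d\geq8$, and set $m=(d-1)(d-2)$. Let $C'$ be a plane curve in characteristic
0 that specializes to $C_d$. Then $C'$ is geometrically integral, since $C_d$
is. A point of type $A_m$ or $A_{m-1}$ has delta invariant $\binom{d-1}{2}$.
If $C'$ had such a point, then it would be rational and smooth elsewhere,
contrary to Theorem~\ref{zero.thm}.

So no lifting of $C_d$ has a point of type $A_m$ or $A_{m-1}$. This is the
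property used in \cite[Rem.7]{Kol} to obtain blow-up sequences over $\Aff^3$
that have no discrepancy preserving lifting to characteristic 0.
\end{rem}

\end{document}
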